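# Round the multiplicities: a short proof of the EPTAS for load balancing on related machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein and Levin proved that on uniformly related machines there is an efficient polynomial time approximation scheme (EPTAS) for minimizing the sum of the $p$-th powers of the completion times when $p>1$, and for maximizing this sum when $0<p<1$. We give a short, self-contained proof of both results. It uses one dynamic program and no linear or integer programming. The main idea is to round geometrically the number of times each machine configuration is used.

## 1. Introduction

There are $n$ jobs with positive rational sizes $q_j$ and $m$ machines with positive rational speeds $s_i$. Write $q(B)$ for the total size of a set $B$ of jobs. A *schedule* partitions the jobs into possibly empty sets $B_1,\dots,B_m$. Its *value* is

$$\sum_{i=1}^m \left(\frac{q(B_i)}{s_i}\right)^p=\sum_{i=1}^m c_i\,q(B_i)^p,\qquad\text{where } c_i=s_i^{-p}.$$

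The exponent $p$ is fixed. MIN is the problem of minimizing the value when $p>1$, and MAX is the problem of maximizing it when $0<p<1$. The remaining cases are trivial: put all jobs on a fastest machine to minimize when $p\le1$, and on a slowest machine to maximize when $p\ge1$.

**Theorem (Epstein and Levin [3]).** *For each of MIN and MAX there is a deterministic algorithm that, given $\varepsilon>0$, finds a schedule whose value is within a factor $1+\varepsilon$ of the optimum. Its running time is $f(1/\varepsilon)$ times a polynomial in the input length, where the polynomial does not depend on $\varepsilon$.*

### Previous work

Both problems are strongly NP-hard. Alon, Azar, Woeginger and Yadid [1] gave an EPTAS for identical machines. For related machines, Epstein and Sgall [4] gave a scheme in which the degree of the polynomial depends on $\varepsilon$. I know of two proofs that remove this dependence for general $p$.

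* **Epstein and Levin [3]** treat both MIN and MAX. They relate speed ratios to load ratios in optimal schedules and use the shifting technique to create intervals of forbidden loads. They solve the resulting subproblems with Lenstra's algorithm for integer programming in fixed dimension [8], round a fractional assignment of small jobs, and join the subproblems by dynamic programming.
* **Kones and Levin [7]** treat a more general minimization problem, which includes MIN but not MAX. They prove a structure lemma for near-optimal schedules and guess some parameters of such a schedule. They then solve a mixed integer program, again by Lenstra's method, and round its solution.

For the makespan objective, Jansen [6] recently gave a fast EPTAS based on discrepancy theory and dynamic programming. It does not address MIN or MAX.

### What is new

The contribution is a simpler proof of the full theorem. One algorithm and three short lemmas handle both problems. The proof needs no linear or integer program, shifting, fractional assignment or rounding of speeds. It uses no outside result beyond elementary inequalities. The function $f$ is doubly exponential, and I claim no improvement in running time.

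The idea is as follows. Classify the job sets of a schedule into *types*, and process the types in order of increasing load. A dynamic program must remember which large jobs are left. This is determined by how often each of the last $H$ types was used, where $H$ depends only on $\varepsilon$ and $p$. Exact multiplicities give about $m^H$ states, too many for an EPTAS.

However, the objective is a sum. We can therefore afford to double the load (in MIN), or lose the load (in MAX), on a small fraction of the machines of each type. This lets us round every multiplicity to one of $O(\varepsilon^{-1}\log m)$ values. Then $m^H$ becomes essentially $(\log m)^H$, which is at most a function of $H$ times a fixed polynomial in $m$.

To my knowledge, this use of rounded multiplicities is new for these problems. The other ingredients are known. Dynamic programs that sweep through the scales, recording large jobs by number and small jobs by volume, go back to Hochbaum and Shmoys [5] and Epstein and Sgall [4]. The reduction to polynomially bounded sizes follows [3], and a rounding grid like ours appears in [2]. The bound on $(\log m)^H$ is folklore in parameterized complexity.

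## 2. Rounding

Fix an integer $k\ge2$ and put $\delta=1/k$. We will obtain the ratio $1+O(\delta)$, where the constant depends only on $p$, so $k=O(1/\varepsilon)$ suffices. Number the machines so that

$$c_1\ge\dots\ge c_m\ \text{ in MIN},\qquad c_1\le\dots\le c_m\ \text{ in MAX}.$$

Call a number *round* if it equals $a2^e$ for integers $0\le a<2k$ and $e\ge0$. For $x\ge0$, let $\hat x$ be the smallest round number $\ge x$ in MIN, and the largest round number $\le x$ in MAX.

**(R1)** *If $x$ is an integer or $x\ge k$, then $|\hat x-x|\le\delta x$.* Indeed, integers below $k$ are round. If $k2^e\le x<2k2^e$, then the multiples of $2^e$ adjacent to $x$ are round, and $2^e\le\delta x$.

**(R2)** *Every interval $(x,2x]$ contains at most $k$ round numbers.* Indeed, a positive round number has one of $k$ possible odd parts, and each odd part occurs at most once in the interval.

Let $r=\lceil1/p\rceil$. We first show that, at the cost of a factor $1+O(\delta)$, we may assume that

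$$\text{all job sizes are positive round numbers, with total } P\le 2(kn)^{r+1}.\tag{1}$$

Scale the sizes so that the largest is $q_{\max}=k(kn)^r$. Set aside all jobs smaller than $k$. At the end, add them to a machine that holds a largest job.

* In MIN, removing these jobs does not increase the optimum. Their total size is at most $nk=\delta q_{\max}$, so putting them back multiplies one load by at most $1+\delta$.
* In MAX, putting them back does not decrease the value. Since $(a+b)^p\le a^p+b^p$, removing them lowers the optimum by at most $nc_mk^p\le\delta c_mq_{\max}^p$. This is at most a $\delta$ fraction of the optimum.

Now replace every remaining size $q_j$ by $\hat q_j$. By (R1), this multiplies the value of each schedule by a factor between $(1-\delta)^p$ and $(1+\delta)^p$, and (1) holds. From now on we work with this instance and denote its optimum by $\mathrm{OPT}$.

## 3. Types

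A *type* is a pair $(w,L)$, where $w\le2P$ is a round number and $L$ is a multiset of at most $2k$ round numbers from $(\delta w,w]$. A job is *$w$-large* if its size exceeds $\delta w$, and *$w$-small* otherwise.

The *type of a job set* $B$ is $(w,L)$, where $w=\widehat{q(B)}$ and $L$ lists the sizes of the $w$-large jobs of $B$. This is indeed a type. Every size in $B$ is round and at most $q(B)$, hence at most $w$. Also, (R1) gives $w\le2P$ and $q(B)\le2w$, so $|L|\le2k$. The empty set has type $(0,\emptyset)$.

To *draw a bundle* for the type $(w,L)$ from a job set $U$, start with $A=\emptyset$ and move jobs from $U$ to $A$ as follows.

1. For each entry of $L$, take a job of that size if one is left.
2. Take arbitrary $w$-small jobs, one at a time, as long as one is left and $q(A)$ is below the target. The target is $w$ in MIN and $(1-\delta)w$ in MAX.

Write $U\preceq_wV$ if both of the following hold:

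* for every size greater than $\delta w$, the set $U$ has at most as many jobs of that size as $V$;
* the total size of the $w$-small jobs in $U$ is at most that in $V$.

This relation remains true if we delete jobs from $U$. It also remains true if we increase $w$, because each size that becomes small contributes no more to $U$ than to $V$.

The first lemma says that a drawn bundle can replace any job set of its type.

**Lemma 1.** *Let $B\subseteq V$ have type $(w,L)$, and let $A$ be a bundle drawn for this type from $U$.*

*(a) In MIN, $q(A)\le(1+\delta)w$. If moreover $U\preceq_wV$, then $U\setminus A\preceq_wV\setminus B$.*

*(b) In MAX, if $U\succeq_wV$, then $q(A)\ge(1-\delta)w$ and $U\setminus A\succeq_wV\setminus B$.*

*Proof.* Let $\ell(X)$ and $\sigma(X)$ be the total sizes of the $w$-large and the $w$-small jobs in a set $X$. For each large size, step 1 either takes as many jobs as $B$ contains or exhausts that size. In (b), the former always happens. So the required inequalities for large sizes hold. Also $\ell(A)\le\ell(B)$, with equality in (b).

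(a) We have $\ell(A)\le q(B)\le w$, and a small job is added only while $q(A)<w$. Hence $q(A)\le(1+\delta)w$. If the small jobs run out, then $\sigma(U\setminus A)=0$. Otherwise $q(A)\ge w\ge q(B)$, so $\sigma(A)\ge\sigma(B)$. In both cases, $\sigma(U)\le\sigma(V)$ implies $\sigma(U\setminus A)\le\sigma(V\setminus B)$.

(b) If $A$ contains a small job, then $q(A)\le(1-\delta)w+\delta w\le q(B)$. So $\sigma(A)\le\sigma(B)$ whether or not $A$ contains one, and therefore $\sigma(U\setminus A)\ge\sigma(V\setminus B)$. If the small jobs run out, then $\sigma(A)=\sigma(U)\ge\sigma(B)$, so $q(A)\ge q(B)\ge w$. Otherwise $A$ has reached its target $(1-\delta)w$. ∎

## 4. The algorithm

List all types as $(w_1,L_1),\dots,(w_T,L_T)$ with $w_1\le\dots\le w_T$, and put $w_0=0$.

A *partial schedule* consists of a number $i\le m$ and an assignment of some jobs to machines $1,\dots,i$. Its value is the contribution of these machines to the objective. Its *pool* is the set of unassigned jobs. The *$t$-signature* of a partial schedule with pool $U$ is the triple

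$$\bigl(\,i,\ \ q(U),\ \ \text{the multiset of sizes of the $w_t$-large jobs in }U\,\bigr).$$

> **Algorithm.** Let $\mathcal S_0$ contain only the partial schedule with $i=0$. For $t=1,\dots,T$:
>
> **Extend.** For each member of $\mathcal S_{t-1}$, say on $i$ machines, and each $y\in\{0,\dots,m-i\}$, form a partial schedule on $i+y$ machines as follows. Draw $\hat y$ bundles for the type $(w_t,L_t)$ from the pool, one after another. Deal them cyclically to the $y$ new machines in the order $i+y,\ i+y-1,\ \dots,\ i+1$.
>
> **Prune.** Among these extensions, keep one of best value for each $t$-signature. The kept extensions form $\mathcal S_t$.
>
> Finally, complete each member of $\mathcal S_T$ that has $i=m$ by adding its pool to machine $m$. Return the best resulting schedule.

Note that $y$ machines receive $\hat y$ bundles. By (R1), in MIN the last $\hat y-y\le\delta y$ of these machines get two bundles and the others get one. In MAX the last $\hat y\ge(1-\delta)y$ get one bundle and the others get none.

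## 5. Running time

**Lemma 2.** *There is a function $g$ such that $T\le g(k)P$ and $|\mathcal S_t|\le g(k)Pm^3$ for all $t$.*

*Proof.* By (R2), an interval $(\delta w,w]$ contains at most $d=k\lceil\log_2k\rceil$ round numbers. So at most $(d+1)^{2k}$ types have any given first coordinate, and $T\le(2P+1)(d+1)^{2k}$.

The first two entries of a signature take at most $(m+1)(P+1)$ values. For the third entry, consider a member of $\mathcal S_t$ built with the choices $y_1,\dots,y_t$, and a size $a>\delta w_t$. Jobs of size $a$ have been large at every stage so far, so they have been taken only in step 1 of a draw. The number left in the pool is therefore

$$\max\Bigl\{0,\ n_a-\sum_{u\le t}\hat y_u\,L_u(a)\Bigr\},$$

where $n_a$ is the number of jobs of size $a$ in the instance and $L_u(a)$ is the multiplicity of $a$ in $L_u$.

Now $L_u(a)>0$ implies $w_u\ge a>\delta w_t$. So the third entry is determined by the numbers $\hat y_u$ with $u\le t$ and $w_u\in(\delta w_t,w_t]$. There are at most $H=d(d+1)^{2k}$ such indices $u$.

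Each $\hat y_u$ is a round number in $[0,2m]$. By (R2), there are at most $1+k\lambda\le2k\lambda$ of these, where $\lambda=\lceil\log_2(4m)\rceil$. The number of possible third entries is thus at most

$$(2k\lambda)^H\le(2k)^H\,H!\,e^{\lambda}\le(2k)^H\,H!\,(8m)^2.$$

Since $H$ depends only on $k$, the lemma follows. ∎

Each partial schedule has at most $m+1$ extensions, and each extension takes polynomial time to compute. By (1) and Lemma 2, the running time is a function of $k$ times a polynomial whose degree does not depend on $k$.

## 6. Approximation ratio

Take the $m$ job sets of an optimal schedule and renumber them $B_1,\dots,B_m$ in the order in which their types are listed. Put $v_i=\widehat{q(B_i)}$, so that $v_1\le\dots\le v_m$. By the rearrangement inequality, this order is a best way to match the numbers $v_i^p$ with the coefficients $c_i$. Together with (R1), this gives

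$$\sum_{i=1}^m c_iv_i^p\le(1+\delta)^p\,\mathrm{OPT}\ \text{ in MIN},\qquad \sum_{i=1}^m c_iv_i^p\ge(1-\delta)^p\,\mathrm{OPT}\ \text{ in MAX}.\tag{2}$$

Let $i_t$ be the number of sets $B_i$ whose type is among the first $t$ types. Define

$$V_t=\bigcup_{i>i_t}B_i,\qquad Z_t=\sum_{i\le i_t}c_iv_i^p,\qquad \alpha=(1+2^p\delta)(1+\delta)^p,\qquad\beta=(1-\delta)^{p+1}.$$

**Lemma 3.** *For each $t=0,\dots,T$, the family $\mathcal S_t$ contains a partial schedule on $i_t$ machines, with pool $U$, such that*

* *in MIN, $U\preceq_{w_t}V_t$ and the value is at most $\alpha Z_t$;*
* *in MAX, $U\succeq_{w_t}V_t$ and the value is at least $\beta Z_t$.*

*Proof.* For $t=0$ we have $U=V_0$ and the value is $0$. For $t\ge1$, take the member of $\mathcal S_{t-1}$ given by induction and consider its extension with $y=i_t-i_{t-1}$. Write $w=w_t$ and $I=\{i_{t-1}+1,\dots,i_t\}$, and let $c=\sum_{i\in I}c_i$. Then $Z_t-Z_{t-1}=cw^p$.

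*The pool.* Since $w\ge w_{t-1}$, the relation between the old pool and $V_{t-1}$ also holds with parameter $w$. The $y$ sets $B_i$ with $i\in I$ all have type $(w,L_t)$. Pair the first $\min\{y,\hat y\}$ draws with distinct such sets, and apply Lemma 1 to each pair in turn. In MIN, the unpaired draws only delete more jobs from the pool. In MAX, removing the unpaired sets $B_i$ only deletes more jobs from what remains of $V_{t-1}$. In both cases the deletions are on the smaller side of the relation. So the new pool has the required relation to $V_t$.

*The value in MIN.* By Lemma 1(a), every bundle has size at most $(1+\delta)w$. At most a $\delta$ fraction of the machines in $I$ get two bundles. These machines have the smallest coefficients in $I$, so their coefficients sum to at most $\delta c$. The value therefore grows by at most

$$(c+2^p\delta c)(1+\delta)^pw^p=\alpha\,cw^p.$$

*The value in MAX.* Every draw is paired, so by Lemma 1(b) every bundle has size at least $(1-\delta)w$. At least a $1-\delta$ fraction of the machines in $I$ get a bundle. These machines have the largest coefficients in $I$, so their coefficients sum to at least $(1-\delta)c$. The value therefore grows by at least

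$$(1-\delta)c\,(1-\delta)^pw^p=\beta\,cw^p.$$

*Pruning.* We have shown that the extension has all the required properties. The partial schedule kept in its place has a value at least as good and the same $t$-signature. The signature determines the number of machines and whether the pool has the required relation to $V_t$. So the kept partial schedule has the required properties too. ∎

**Proof of the theorem.** Apply Lemma 3 with $t=T$, where $i_T=m$ and $V_T=\emptyset$.

In MIN, $U\preceq_{w_T}\emptyset$ forces $U=\emptyset$. By (2), the algorithm returns a schedule of value at most $\alpha(1+\delta)^p\,\mathrm{OPT}$.

In MAX, adding the pool to machine $m$ cannot decrease the value. By (2), the algorithm returns a schedule of value at least $\beta(1-\delta)^p\,\mathrm{OPT}$.

Both ratios are $1+O(\delta)$, as is the loss in Section 2. The running time was bounded in Section 5. ∎

**Numerical precision.** The only possibly irrational numbers used by the algorithm are the terms $c_iW^p$, for $i\le m$ and integers $0\le W\le P$. It suffices to tabulate each term once as a rational with relative error at most $\delta$. As usual, we assume that $p$-th powers can be approximated in polynomial time, which holds for example for every rational $p$. With the tabulated terms, the proof of Lemma 3 goes through with $(1+\delta)\alpha$ and $(1-\delta)\beta$ in place of $\alpha$ and $\beta$. Returning to the true value of the output costs one more factor $1+O(\delta)$.
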